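\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notations}[thm]{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Rs}{R_{0}^{\mathrm{sym}}}

\begin{document}

\title{On a structure equation for complex structures on cotangent manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} A generalized complex structure $\mathcal J$ and a linear
connection $D$ on a manifold $M$ determine an almost complex structure on
$T^{*}M$. For $\mathcal J$ symmetric or skew-symmetric, David found necessary
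and sufficient conditions for its integrability. We give a short proof of this
theorem, in which the conditions on $D$ appear as the coefficients of a single
structure equation. No symmetry of $\mathcal J$ is needed. We also shorten the
proof of its main application, to semisimple Lie groups, by observing that the
connection used there is the adjoint representation twisted by an automorphism.

\section{Introduction}

{\bf Motivation.} A linear connection $D$ on a manifold $M$ identifies each
tangent space of $T^{*}M$ with a fiber of $\mathbb{T}M=TM\oplus T^{*}M$. Hence
an endomorphism $\mathcal J$ of $\mathbb{T}M$ with $\mathcal J^{2}=-\mathrm{Id}$
lifts to an almost complex structure $J^{\mathcal J,D}$ on $T^{*}M$. Examples
occur in special geometry \cite{acd}. The main theorem of David's paper
\cite[Theorem 16]{david} decides when $J^{\mathcal J,D}$ is integrable, for
$\mathcal J$ symmetric or skew-symmetric. Its main application
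\cite[Theorem 27]{david} describes a class of such integrable structures when
$M$ is a semisimple Lie group. The purpose of this note is to prove both
theorems more simply.

The proof of the first theorem in \cite{david}, the only one we know of, is a
direct computation. It starts from the formulas for the brackets of horizontal
and vertical lifts, applies them to two sections of the holomorphic bundle,
and then transforms the result in order to remove its dependence on the
covector parts of these sections. Related results of Nannicini \cite{nan} on
cotangent bundles and of Zentner \cite{zentner} on principal bundles are also
proved by computing brackets. We work instead with the equations of the
holomorphic bundle. If $p$ is the tautological covector on $T^{*}M$, these are
expressed by one $T^{*}M$-valued $1$-form $\theta=Dp-A$, where $A$ comes from
the base. Differentiating $\theta$ once gives an expression which is affine in
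three independent variables, and the conditions of the theorem on $D$ are its
coefficients. No brackets of lifts are computed and no sections of the
holomorphic bundle are chosen.

The tools are classical. Tautological forms were used to test involutivity on
the total space of a vector bundle by Atiyah, Hitchin and Singer
\cite[Section 3]{ahs}, and the derivative of $\theta$ is Cartan's structure
equation for an affine connection \cite[Chapter III, \S 3]{kn}. For Lie groups
we use the standard argument showing that cocycles of non-zero weight are
coboundaries (see \cite{hs}).\\

{\bf Structure of the paper.} Section \ref{linear} contains the linear algebra
needed to state the results. In Section \ref{main} we prove the integrability
theorem (Theorem \ref{main-thm}). Section \ref{lie} treats semisimple Lie
groups. The connection $D^{0}$ of \cite{david}, defined and checked there on
root vectors, turns out to be $D^{0}_{X}Y=[\phi X,Y]$ for an automorphism
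$\phi$ (Lemma \ref{connection}). This makes the integrability condition a
cocycle equation, which we solve in Theorem \ref{applic}. We end with a
consequence which covers the groups of inner type (Corollary \ref{reductive}).
No result of \cite{david} is used in the proofs. References to that paper
follow the numbering of its arXiv version.

\section{Holomorphic spaces}\label{linear}

Let $V$ be a real vector space of dimension $n$. As in \cite{david}, a
generalized complex structure on $V$ is any endomorphism $\mathcal J$ of
$V\oplus V^{*}$ with $\mathcal J^{2}=-\mathrm{Id}$. Its holomorphic space $L$ is
its $i$-eigenspace. It is called symmetric or skew-symmetric if it is so for
the metric $\frac{1}{2}(\xi(Y)+\eta(X))$ on pairs $X+\xi$, $Y+\eta$. These two
properties mean, respectively, that $L\perp\bar L$ and that $L\perp L$.

\begin{notations}
For subspaces $E,F\subset V^{\C}$ and $\alpha\in E^{*}\otimes F^{*}$, let
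$$
L(E,F,\alpha):=\{X+\xi\in E\oplus (V^{\C})^{*}:\ \xi\vert_{F}=\alpha(X,\cdot)\}.
$$
When $F=\bar E$, we call $\alpha$ skew-Hermitian if
$\alpha(X,\bar Y)=-\overline{\alpha(Y,\bar X)}$ for all $X,Y\in E$.
\end{notations}

The next two lemmas are essentially known (see \cite{gualtieri} and
\cite[Proposition 4]{david}). The second is needed only in Section \ref{lie}.

\begin{lem}\label{triple}
The holomorphic space of any generalized complex structure $\mathcal J$ is of
the form $L(E,F,\alpha)$. If $\mathcal J$ is symmetric then $F=\bar E$, and if
it is skew-symmetric then $F=E$.
\end{lem}

\begin{proof}
Let $E$ be the projection of $L$ to $V^{\C}$ and define $F$ by
$\Ann(F)=L\cap(V^{\C})^{*}$. Then $\alpha(X,\cdot):=\xi\vert_{F}$, for
$X+\xi\in L$, is well defined and $L=L(E,F,\alpha)$. Since $\dim L=n$, we have
$\dim F=\dim E$. If $L\perp\bar L$, then $\Ann(F)$ annihilates $\bar E$, so
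$F=\bar E$. In the same way, $L\perp L$ gives $F=E$.
\end{proof}

\begin{lem}\label{real}
Let $\alpha$ be skew-Hermitian. Then $L=L(E,\bar E,\alpha)$ is the holomorphic
space of a symmetric generalized complex structure if and only if
$E+\bar E=V^{\C}$ and $\mathrm{Im}\,\alpha$ is non-degenerate on
$\Delta:=E\cap V$.
\end{lem}

\begin{proof}
We have $\dim L=n$ and $L\perp\bar L$, so the condition is that $L$ contain no
non-zero real element. It contains a non-zero real covector exactly when
$E+\bar E\neq V^{\C}$. It contains a real element over $X\in\Delta$ exactly
when $f:=\alpha(X,\cdot)\in\bar E^{*}$ extends to a real covector. This happens
if and only if $f$ agrees with its conjugate on $E\cap\bar E=\Delta^{\C}$,
i.e.\ $\mathrm{Im}\,f\vert_{\Delta}=0$.
\end{proof}

\section{Integrability on cotangent manifolds}\label{main}

Let $\mathcal J$ be a smooth field of generalized complex structures on a
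manifold $M$, with holomorphic bundle $L(E,F,\alpha)$. As in \cite{david}, we
assume that $E$ has constant rank, so that $E$, $F$ and $\alpha$ are smooth.
Let $D$ be a linear connection on $M$, with torsion $T^{D}$ and curvature
$R^{D}_{X,Y}=[D_{X},D_{Y}]-D_{[X,Y]}$. All tensors and operators are extended
complex linearly. Let $\pi:T^{*}M\rightarrow M$ be the projection.

\begin{defn}
The splitting of $T(T^{*}M)$ into $D$-horizontal and vertical parts identifies
it with $\pi^{*}\mathbb{T}M$, and $J^{\mathcal J,D}:=\pi^{*}\mathcal J$. This
almost complex structure is integrable if its holomorphic bundle
$\mathcal L:=\pi^{*}L(E,F,\alpha)$ is involutive.
\end{defn}

\begin{notations}
Extend $\alpha$ to a bilinear form $A$ on $T^{\C}M$, regarded as a $1$-form
$X\mapsto A(X,\cdot)$ with values in covectors. Its exterior covariant
derivative is given by
\begin{align}
(d^{D}A)(X,Y)(Z)&=(D_{X}A)(Y,Z)-(D_{Y}A)(X,Z)+A(T^{D}_{X}Y,Z)\nonumber\\
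&=X(A(Y,Z))-Y(A(X,Z))-A([X,Y],Z)\nonumber\\
&\quad -A(Y,D_{X}Z)+A(X,D_{Y}Z).\label{dA}
\end{align}
Under conditions {\it i)} and {\it ii)} below, the last expression involves
only $\alpha$ when $X,Y\in\Gamma(E)$ and $Z\in\Gamma(F)$. This is the meaning of
the left hand side of {\it iii)}.
\end{notations}

By Lemma \ref{triple}, the cases $F=\bar E$ and $F=E$ of the following theorem
give \cite[Theorem 16]{david}, where $F$ is denoted by $\tau(E)$.

\begin{thm}\label{main-thm}
The structure $J^{\mathcal J,D}$ is integrable if and only if, for all
$X,Y\in\Gamma(E)$ and $Z\in\Gamma(F)$:

i) $[X,Y]\in\Gamma(E)$;

ii) $D_{X}Z\in\Gamma(F)$ and $R^{D}_{X,Y}Z=0$;

iii) $(D_{X}\alpha)(Y,Z)-(D_{Y}\alpha)(X,Z)+\alpha(T^{D}_{X}Y,Z)=0$.
\end{thm}

\begin{proof}
Let $p$ be the tautological section of $\pi^{*}T^{*}M$, $p(\gamma)=\gamma$. Its
covariant derivative $Dp$ is the vertical projection $X+\xi\mapsto\xi$. Thus,
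with $\theta:=Dp-\pi^{*}A$,
$$
\mathcal L=\{U:\ \pi_{*}U\in E,\ \theta(U)\in\Ann(F)\}.
$$
So $\mathcal L$ is the common kernel of the $1$-forms $\pi^{*}\psi$, for
$\psi\in\Gamma(\Ann(E))$, and $\theta_{Z}:=\theta(\cdot)(Z)$, for
$Z\in\Gamma(F)$. It is involutive if and only if the differentials of these
forms vanish on it. For the forms $\pi^{*}\psi$ this is {\it i)}, because
$\pi_{*}\mathcal L=E$.

For the forms $\theta_{Z}$, let $U,U'\in\mathcal L_{\gamma}$ project to $X,Y$.
By the definition of curvature, $d^{D}\theta=R^{D}p-\pi^{*}d^{D}A$, and the
Leibniz rule gives
\begin{equation}\label{structure}
\begin{split}
d\theta_{Z}(U,U')={}&\theta(U')(D_{X}Z)-\theta(U)(D_{Y}Z)\\
&-\gamma(R^{D}_{X,Y}Z)-(d^{D}A)(X,Y)(Z).
\end{split}
\end{equation}
For fixed $X,Y\in E_{x}$, the covectors $\theta(U),\theta(U')\in\Ann(F_{x})$
and $\gamma\in T^{*}_{x}M$ are arbitrary and independent, and
(\ref{structure}) is an affine function of them. It vanishes identically if
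and only if its linear part and its constant term vanish. These are conditions
{\it ii)} and {\it iii)}.
\end{proof}

\begin{rem}
If the rank of $E$ varies, it is still locally constant on a dense open set.
Since the Nijenhuis tensor is continuous, $J^{\mathcal J,D}$ is then integrable
if and only if {\it i)}--{\it iii)} hold on that set.
\end{rem}

\section{Cotangent manifolds of semisimple Lie groups}\label{lie}

\subsection{Root data and regular subalgebras}

We use the setting of \cite[Section 4]{david}; see \cite[Chapter VI]{knapp} for
background. Let $G$ be a real semisimple Lie group, with Lie algebra $\fg$, and
let $\sigma(X)=\bar X$ be the conjugation of $\fg^{\C}$. We are given a
$\sigma$-invariant Cartan subalgebra $\fh\subset\fg^{\C}$, with root system $R$,
and a Weyl basis $\{E_{\alpha}\}$. Thus $B(E_{\alpha},E_{-\alpha})=1$ for the
Killing form $B$, the vector $H_{\alpha}=[E_{\alpha},E_{-\alpha}]$ is $B$-dual
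to $\alpha$, and $[E_{\alpha},E_{\beta}]=N_{\alpha\beta}E_{\alpha+\beta}$ with
$N_{\alpha\beta}$ real and non-zero when $\alpha+\beta\in R$. By the invariance
of $B$,
\begin{equation}\label{cyclic}
N_{\alpha\beta}=N_{\beta\gamma}=N_{\gamma\alpha}\quad\text{if }
\alpha+\beta+\gamma=0.
\end{equation}
The conjugation acts on roots by $\sigma(\alpha)=\overline{\alpha\circ\sigma}$,
and the basis is such that
$$
\sigma(E_{\alpha})=-a_{\alpha}E_{\sigma(\alpha)},\qquad
a_{\alpha}=a_{-\alpha}=a_{\sigma(\alpha)}\in\{\pm1\}.
$$
In particular, $\sigma(H_{\alpha})=H_{\sigma(\alpha)}$. We denote by
$\omega_{\alpha}$ the covectors which vanish on $\fh$ and are dual to the
$E_{\alpha}$. Forms on subspaces of $\fh$ are extended by zero on root vectors.

A regular subalgebra is a subalgebra $\fk=\fh_{\fk}+\fg(R_{0})$, where
$\fh_{\fk}\subset\fh$ and $\fg(R_{0})$ is the span of the root vectors of a
closed set $R_{0}\subset R$. We put $\Rs:=R_{0}\cap(-R_{0})$.

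\subsection{The connection $D^{0}$}

The $E_{\alpha}$ and $H_{\alpha}$ span the split real form of $\fg^{\C}$. Let
$\kappa$ be the corresponding conjugation. Since $\sigma$ preserves this real
form, it commutes with $\kappa$. Hence $\phi:=\sigma\kappa$ is a complex linear
involutive automorphism of $\fg^{\C}$ which preserves $\fg$. It satisfies
$\phi(E_{\alpha})=-a_{\alpha}E_{\sigma(\alpha)}$,
$\phi(H_{\alpha})=H_{\sigma(\alpha)}$ and $\alpha\circ\phi=\sigma(\alpha)$.

\begin{defn}
Let $D^{0}$ be the left-invariant connection on $G$ such that
$D^{0}_{X}Y=[\phi X,Y]$ for $X,Y\in\fg$.
\end{defn}

For $H,H'\in\fh$ this gives
\begin{equation}\label{table}
\begin{aligned}
D^{0}_{E_{\alpha}}E_{\beta}&=-a_{\alpha}[E_{\sigma(\alpha)},E_{\beta}],&
D^{0}_{H}E_{\beta}&=\sigma(\beta)(H)E_{\beta},\\
D^{0}_{E_{\beta}}H&=a_{\beta}\,\sigma(\beta)(H)E_{\sigma(\beta)},&
D^{0}_{H}H'&=0,
\end{aligned}
\end{equation}
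which are the formulas defining $D^{0}$ in \cite[Lemma 25]{david}.

\begin{lem}\label{connection}
The connection $D^{0}$ is flat. For any regular subalgebra $\fk$, we have
$[\fk,\kappa\fk]\subset\kappa\fk$ and $D^{0}_{\fk}\bar\fk\subset\bar\fk$.
\end{lem}

\begin{proof}
Flatness says that $\mathrm{ad}\circ\phi$ is a representation. The subalgebra
$\kappa\fk=\kappa\fh_{\fk}+\fg(R_{0})$ is normalized by $\fh$ and by
$\fg(R_{0})$, hence by $\fk$. The last inclusion follows on applying $\phi$,
because $\phi(\kappa\fk)=\bar\fk$.
\end{proof}

\subsection{Integrable structures on $T^{*}G$}

\begin{thm}\label{applic}
Let $\fk=\fh_{\fk}+\fg(R_{0})$ be a regular subalgebra such that
\begin{equation}\label{generic}
(\alpha+\beta)\vert_{\fh_{\fk}}\neq0\quad\text{whenever }
\alpha,\beta\in R_{0}\cup\{0\},\ \alpha+\beta\neq0,
\end{equation}
and let $\epsilon\in\fk^{*}\otimes\bar\fk^{*}$ be skew-Hermitian. Then
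$L(\fk,\bar\fk,\epsilon)$ defines a left-invariant symmetric generalized complex
structure $\mathcal J$ on $G$, with $J^{\mathcal J,D^{0}}$ integrable, if and
only if:

i) $R_{0}\cup\sigma(R_{0})=R$, $\fh_{\fk}+\bar\fh_{\fk}=\fh$, and
$\mathrm{Im}\,\epsilon$ is non-degenerate on $\fk\cap\fg$;

ii) there are a skew-Hermitian form
$\epsilon_{0}\in\fh_{\fk}^{*}\otimes\bar\fh_{\fk}^{*}$, a covector
$m=\sum_{\alpha\in R_{0}}\mu_{\alpha}\omega_{\sigma(\alpha)}$ with real
coefficients, and real constants $\nu_{\gamma}$, such that
\begin{equation}\label{formula}
\epsilon(X,W)=m(D^{0}_{X}W)+\epsilon_{0}(X,W)+\sum_{\gamma\in\Rs}
\nu_{\gamma}\,\omega_{\gamma}(X)\,\omega_{-\sigma(\gamma)}(W);
\end{equation}

iii) for all $\gamma\in\Rs$ we have
$\epsilon_{0}(\fh_{\fk},H_{\sigma(\gamma)})=0$ and
$\nu_{\gamma}+\nu_{-\gamma}=0$, and for all $\alpha,\beta,\gamma\in\Rs$ with
sum zero we have
$a_{\alpha}\nu_{\alpha}+a_{\beta}\nu_{\beta}+a_{\gamma}\nu_{\gamma}=0$.
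\end{thm}

This is \cite[Theorem 27]{david}. Indeed, by (\ref{table}) the first term of
(\ref{formula}) is the tensor written there as
$$
\sum_{\alpha\in R_{0}}\mu_{\alpha}\big(\alpha\otimes\omega_{\sigma(\alpha)}
+a_{\alpha}\omega_{\alpha}\otimes\sigma(\alpha)\big)
-\sum_{\alpha,\beta,\alpha+\beta\in R_{0}}a_{\alpha}\mu_{\alpha+\beta}
N_{\sigma(\alpha)\sigma(\beta)}\,\omega_{\alpha}\otimes\omega_{\sigma(\beta)}.
$$

\begin{proof}
By Lemma \ref{real}, condition {\it i)} says that $\mathcal J$ exists. The first
two conditions of Theorem \ref{main-thm} hold, by Lemma \ref{connection} and
because $\fk$ is a subalgebra. Put $b(X,W):=\epsilon(X,\phi W)$ for $X\in\fk$
and $W\in\kappa\fk$. Since $D^{0}_{X}(\phi W)=\phi[X,W]$, formula (\ref{dA}) on
left-invariant fields turns the third condition into the cocycle equation
\begin{equation}\label{cocycle}
b([X,Y],W)=b(X,[Y,W])-b(Y,[X,W]),
\end{equation}
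for $X,Y\in\fk$ and $W\in\kappa\fk$. The skew-Hermitian property reads
\begin{equation}\label{herm}
b(X,\kappa Y)=-\overline{b(Y,\kappa X)}.
\end{equation}
We solve these two equations. Give $E_{\alpha}$ weight $\alpha$ and the elements
of $\fh$ weight $0$.

{\it Non-zero weights.} For $\lambda=\sum_{\alpha\in R_{0}}
\lambda_{\alpha}\omega_{\alpha}$, the form $b_{\lambda}(X,W):=\lambda([X,W])$
satisfies (\ref{cocycle}), by the Jacobi identity. It satisfies (\ref{herm}) if
the $\lambda_{\alpha}$ are real. Conversely, let $b$ be a solution and choose
$H\in\fh_{\fk}$ on which none of the forms (\ref{generic}) vanishes. For $Y,W$
of weights $\alpha,\beta$, equation (\ref{cocycle}) with $X=H$ is
$$
(\alpha+\beta)(H)\,b(Y,W)=b(H,[Y,W]).
$$
So, with $\lambda_{\alpha}:=b(H,E_{\alpha})/\alpha(H)$, the forms $b$ and
$b_{\lambda}$ agree on all pairs of non-zero total weight. Equation (\ref{herm})
for $(H,E_{\alpha})$ then gives $\lambda_{\alpha}=\bar\lambda_{\alpha}$. Hence
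the solutions are the sums $b_{\lambda}+b_{0}$, where the $\lambda_{\alpha}$ are
real and $b_{0}$ is a solution supported on pairs of total weight zero.

{\it Weight zero.} Such a form $b_{0}$ is given by its restriction to
$\fh_{\fk}\times\kappa\fh_{\fk}$ and by the numbers
$c_{\gamma}:=b_{0}(E_{\gamma},E_{-\gamma})$, $\gamma\in\Rs$. Equation
(\ref{herm}) says that the restriction satisfies (\ref{herm}) and that
$c_{-\gamma}=-\bar c_{\gamma}$. Equation (\ref{cocycle}) is skew in $X,Y$, and
it is trivial if the total weight is not zero or if all arguments lie in $\fh$.
The remaining triples are $(H,E_{\gamma},E_{-\gamma})$,
$(E_{\gamma},E_{-\gamma},H')$ and $(E_{\alpha},E_{\beta},E_{\gamma})$, with
$H\in\fh_{\fk}$, $H'\in\kappa\fh_{\fk}$ and $\alpha+\beta+\gamma=0$. All roots
here lie in $\Rs$, since $R_{0}$ is closed. Using (\ref{cyclic}), these triples
give
$$
b_{0}(H,H_{\gamma})=0,\qquad
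b_{0}(H_{\gamma},H')=\gamma(H')(c_{\gamma}+c_{-\gamma}),\qquad
c_{-\gamma}=c_{\alpha}+c_{\beta}.
$$
By (\ref{herm}), the first relation makes the left hand side of the second
vanish, and $H'=H_{\gamma}$ gives $c_{-\gamma}=-c_{\gamma}$. Thus $b_{0}$ is a
solution if and only if its Cartan part satisfies (\ref{herm}), the
$c_{\gamma}$ are real, and
\begin{equation}\label{zero}
b_{0}(\fh_{\fk},H_{\gamma})=0,\qquad c_{\gamma}+c_{-\gamma}=0,\qquad
c_{\alpha}+c_{\beta}+c_{\gamma}=0.
\end{equation}

Finally, $\epsilon(X,W)=b(X,\phi W)$ and
$\lambda([X,\phi W])=\lambda(\phi D^{0}_{X}W)$. Put $m:=\lambda\circ\phi$,
$\nu_{\gamma}:=-a_{\gamma}c_{\gamma}$, and
$\epsilon_{0}:=b_{0}(\cdot,\phi\,\cdot)$ on $\fh_{\fk}\times\bar\fh_{\fk}$. Then
$b=b_{\lambda}+b_{0}$ becomes {\it ii)}, with
$\mu_{\alpha}=-a_{\alpha}\lambda_{\alpha}$, and (\ref{zero}) becomes {\it iii)}.
\end{proof}

\subsection{Groups of inner type}

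The proof above also replaces the computation of $\mathrm{Im}\,\epsilon$ in a
basis made in \cite[Lemma 30]{david}. We adapt an argument used by Alekseevsky
and David \cite{ad} for symplectic forms on reductive Lie algebras.

\begin{cor}\label{reductive}
Let $(\fk,\epsilon)$ satisfy the hypotheses and conditions i)--iii) of Theorem
\ref{applic}. If $R_{1}:=R_{0}\cap\sigma(R_{0})$ satisfies $R_{1}=-R_{1}$, then
$R_{1}$ is empty.
\end{cor}

\begin{proof}
Suppose not. The vectors $E_{\gamma},H_{\gamma}$, $\gamma\in R_{1}$, span a
non-zero semisimple $\sigma$-invariant subalgebra $\fs\subset\fk\cap\bar\fk$,
and $\fh+\fg(R_{1})$ is the direct sum of $\fs$ and its own center. By
(\ref{zero}), the function $c$ is odd and additive on the root system $R_{1}$.
By induction on the height, it is the restriction of a linear function. So we
may redefine $\lambda$ on $\fh$ in such a way that
$\lambda(H_{\gamma})=c_{\gamma}$ for $\gamma\in R_{1}$. Since
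$b_{0}(H_{\gamma},\cdot)=0$, we then have
$$
\epsilon(X,W)=\lambda([X,\phi W]),\qquad X\in\fs,\ W\in\fk\cap\bar\fk .
$$
On $\fs\cap\fg$, write $\mathrm{Im}\,\lambda=B(S,\cdot)$ with $S\in\fs\cap\fg$,
and choose $X\neq0$ in $\fs\cap\fg$ commuting with $S$. For $W\in\fk\cap\fg$,
the vector $\phi W$ is real and lies in $\fh+\fg(R_{1})$. Hence
$[X,\phi W]\in\fs\cap\fg$ and
$$
\mathrm{Im}\,\epsilon(X,W)=B(S,[X,\phi W])=B([S,X],\phi W)=0,
$$
which contradicts {\it i)}.
\end{proof}

\begin{rem}
Let $G$ be of inner type, i.e.\ $\sigma(\alpha)=-\alpha$ for all roots. A sum of
roots which vanishes on $\fh_{\fk}$ then vanishes on $\bar\fh_{\fk}$, so
(\ref{generic}) follows from $\fh_{\fk}+\bar\fh_{\fk}=\fh$. Corollary
\ref{reductive} gives $\Rs=\emptyset$. Thus $R$ is the disjoint union of the
closed set $R_{0}$ and its opposite, i.e.\ $R_{0}$ is a positive system
\cite[Chapter VI, \S 1.7]{bourbaki}, and condition {\it iii)} is vacuous. This
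recovers \cite[Theorem 32]{david}. For groups of outer type, the corollary also
excludes $\fs\cap\fg\cong\mathfrak{sl}(2n+1,\mathbb{R})$, which passes the
necessary condition discussed in \cite[Remark 31]{david}.
\end{rem}

\end{document}
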